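# Counting triples of lattice paths by intersections

Claude

*Autonomous unpublished manuscript*

We consider walks with unit steps E and N that join the SW corner of an $r\times(n-r)$ rectangle to its NE corner. Gessel, Goddard, Shur, Wilf and Yen [7] found the number $N_k^{n,r}$ of ordered pairs of such walks that have exactly $k$ common vertices besides the two corners. Here we solve the problem for three walks.

Call a vertex a *double point* or a *triple point* if it lies on exactly two or on all three of the walks. For $n\ge1$ let $N_{k,l}^{n,r}$ be the number of ordered triples with $k$ double points and $l$ triple points, the two corners excluded. With the convention that $\binom ij=0$ unless $0\le j\le i$, put $A_i=\binom{n-i}{n-r}$, $B_i=\binom{n-i}{r}$, and

$$T_k=\sum_i\binom ki A_iB_{k-i},\qquad V_{j,k}=\sum_{h,i}\binom jh\binom ki\bigl(A_hA_iB_{j+k-h-i}+B_hB_iA_{j+k-h-i}\bigr).$$

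For $0\le r\le n$ define the finite sum

$$Z_{n,r}=\binom nr^3-3(1-c)\binom nr\sum_kT_kc^k+2(1-c)^2\sum_{j,k}V_{j,k}\frac{c^{j+k}}{(2-c)^{j+1}}.\tag{1}$$

In sections 1 and 2 we prove that

$$\sum_{n,r,k}N_{k,l}^{n,r}\,c^kt^nq^r=\left(\frac{2-c}{c^2}-\frac1{\sum_{n,r}Z_{n,r}t^nq^r}\right)^{l+1}\qquad(l\ge0).\tag{2}$$

For two walks the same argument gives the numbers of [7], in the form $N_k^{n,r}=T_{k+1}-T_{k+2}$.

In sections 3 and 4 we make a finer count. A *meeting* is a maximal run of double points joined by edges that two walks share, and its *length* is its number of vertices. In a noncrossing triple, each meeting belongs to the upper or to the lower pair of walks. Give a meeting of length $j$ the weight $w_j$ in the first case and $\bar w_j$ in the second. We show (Theorem 2) that *if the two sequences of weights have rational generating functions, then the triples are counted by a quotient of two explicit determinants of fixed size.* The starting points are arbitrary, and arbitrary endpoints and crossing triples are covered as well.

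The closest earlier results concern noncrossing triples whose weights ignore the lengths of meetings. Bousquet-Mélou [4] counted triples that share no edge by their double points. Tabbara, Owczarek and Rechnitzer [14] allowed shared edges and triple points, with equal weights for the two pairs and with $r$ summed out. Two further cases have been reported as unsolved. Owczarek and Rechnitzer [12] treated unequal weights for edge-disjoint walks with free ends, but could not do so for walks that finish together. Jensen [10] sought, without finding it, the generating function of three 2-friendly walkers in the sense of Guttmann and Vöge [8]. In section 5 we solve the first problem, and we solve the second for $p$-friendly walkers for every $p$. Section 6 shows that the series (2), unlike its analogue for pairs, is not D-finite when $l=0$.

## 1. A weighted count for any number of walks

Fix $u>0$. Give a vertex that lies on exactly $j\geq 1$ walks the weight

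$$\omega_j=\frac1{(1+u)(1+2u)\cdots(1+(j-1)u)},$$

and weight a tuple of walks by the product over all its vertices, initial and terminal ones included. Let $Y(\mathbf r;n)$ be the total weight of the $m$-tuples in which the $i$th walk goes from the origin to $(r_i,n-r_i)$.

The following lemma is essentially known. Up to normalization and a change of parameter it is the moment formula for the log-gamma polymer; see [3], and [15], where the Bethe ansatz is credited to Brunet. We include a proof, which follows the method of [13] and [1]. All integrals in the $x_i$ run upward along the line $\operatorname{Re}x=1/2$.

**Lemma.** *For $n\ge0$ and integers $r_1\ge\cdots\ge r_m$,*

$$Y(\mathbf r;n)=\int\prod_{i<j}\frac{x_i-x_j}{x_i-x_j+u}\ \prod_{i=1}^m\frac{dx_i}{2\pi\mathrm i\;x_i^{r_i+1}(1-x_i)^{n-r_i+1}}.\tag{3}$$

**Proof.** The integrand is $O(\prod|x_i|^{-n-2})$. We use induction on $n$.

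Let $n=0$. If $r_1>0$ there is no pole in $x_1$ to the right of the line, and if $r_m<0$ there is no pole in $x_m$ to its left. So the integral vanishes unless $\mathbf r=0$. In that case integrate over $x_m,x_{m-1},\dots$ in turn, closing to the left. Suppose that after $k$ integrations each remaining variable carries the factor $1/((x+ku)(1-x))$. The next integration meets only the pole at $-ku$. It contributes $1/(1+ku)$ and multiplies each remaining factor by $(x+ku)/(x+(k+1)u)$. Hence the integral is $\omega_m$, as required.

Let $n\ge1$. For a polynomial $G$ of degree at most 1 in each variable, write $\langle G\rangle$ for the integral (3) with $G$ inserted. It converges absolutely. Divide the indices into blocks according to the value of $r_i$. If $i$ and $i+1$ lie in one block and $G$ is free of $x_i,x_{i+1}$, then

$$\langle(x_i-x_{i+1}+u)G\rangle=0,\tag{4}$$

because the integrand is antisymmetric in these two variables.

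For an interval $J$ of $j$ indices within a block, let $E_J=\sum_e\binom je E_{J,e}$. Here $E_{J,e}$ is the product of $x_i$ over the last $e$ indices of $J$ and of $1-x_i$ over the others. We claim that

$$\omega_j\langle E_JG\rangle=\langle G\rangle\tag{5}$$

whenever $G$ is free of the variables of $J$. For $j=1$ we have $E_J=1$. Pascal's rule gives

$$E_{[i,i+j]}=(1-x_i)E_{[i+1,i+j]}+E_{[i,i+j-1]}\,x_{i+j}.$$

So (5) for $j$, together with (4), yields

$$\omega_j\langle E_{[i,i+j]}G\rangle=\langle(1-x_i+x_{i+j})G\rangle=(1+ju)\langle G\rangle,$$

which is (5) for $j+1$.

Now delete the last step of every walk. In a block of size $j$, the $e$ walks that end with an E step can be chosen in $\binom je$ ways. Since $Y$ is symmetric in $\mathbf r$, we may take them to be the last $e$, and then the new abscissas are again weakly decreasing. Deleting an E step multiplies the integrand by $x_i$, and deleting an N step multiplies it by $1-x_i$. By induction $Y(\mathbf r;n)=\langle\prod_J\omega_{|J|}E_J\rangle$, the product being over the blocks. By (5) this is $\langle1\rangle$. ∎

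Suppose now that every $r_i$ equals $r$. Write $Y_m$ for the total weight, and put

$$d\mu(x)=\frac{dx}{2\pi\mathrm i\;x^{r+1}(1-x)^{n-r+1}}.$$

By Cauchy's determinant,

$$\prod_{i<j}\frac{x_i-x_j}{x_i-x_j+u}=\det\left[\frac u{x_i-x_j+u}\right]_{i,j=1}^m\ \prod_{i<j}\frac{x_i-x_j-u}{x_i-x_j}.$$

The determinant is symmetric in the $x_i$. The average of the last product over all permutations is 1, since antisymmetrizing its numerator kills every term of degree less than $\binom m2$. Therefore

$$Y_m=\int\det\left[\frac u{x_i-x_j+u}\right]d\mu(x_1)\cdots d\mu(x_m).\tag{6}$$

## 2. Derivation of the formula (2)

Put $c=1/(1+u)$. A double point then has weight $c$, and a triple point has weight $d=c^2/(2-c)$.

Let $A(\tau)=\sum A_i\tau^i/i!$, $B(\tau)=\sum B_i\tau^i/i!$, and $\chi(\tau)=\int e^{\tau x}d\mu(x)$. For $\tau\ge0$, the residue at $x=0$ and the substitution $x\mapsto1-x$ give

$$\chi(\tau)=A(\tau),\qquad\chi(-\tau)=e^{-\tau}B(\tau).$$

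In particular $\int d\mu=\binom nr$. Expanding (6) by cycles, we obtain

$$Y_2=\binom nr^2-\pi_2,\qquad Y_3=\binom nr^3-3\binom nr\pi_2+2\pi_3,$$

where, with indices read modulo $k$,

$$\pi_k=\int\prod_{i=1}^k\frac{u\,d\mu(x_i)}{x_i-x_{i+1}+u}=u^k\int_{[0,\infty)^k}e^{-u\sum\tau_i}\prod_{i=1}^k\chi(\tau_{i-1}-\tau_i)\,d\tau_1\cdots d\tau_k.$$

The second form comes from $1/(x-x'+u)=\int_0^\infty e^{-\tau(x-x'+u)}d\tau$. All the integrals converge absolutely.

For $k=2$, write the $\tau_i$ in increasing order as $\tau,\tau+g$ and integrate over $\tau$. This gives

$$\pi_2=u\int_0^\infty e^{-(1+u)g}A(g)B(g)\,dg=(1-c)\sum_kT_kc^k.$$

Since $Y_2=\sum_kN_k^{n,r}c^{k+2}$ for $n\ge1$, we have $N_k^{n,r}=T_{k+1}-T_{k+2}$.

For $k=3$, write the $\tau_i$ in increasing order as $\tau,\tau+g,\tau+g+h$. The cyclic differences are $g,h,-g-h$ for three of the six orderings, and their negatives for the other three. Integration over $\tau$ gives $1/(3u)$, so

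$$\pi_3=u^2\int_0^\infty\!\!\int_0^\infty e^{-(1+2u)g-(1+u)h}\bigl(A(g)A(h)B(g+h)+B(g)B(h)A(g+h)\bigr)\,dg\,dh.$$

The polynomial in parentheses is $\sum V_{j,k}\,g^jh^k/(j!\,k!)$. Since $u=(1-c)/c$ and $1+2u=(2-c)/c$, we find that $Y_3$ is the expression $Z_{n,r}$ of (1). This holds for $0<c<1$, and hence identically in $c$. As a check, the 27 triples with $n=3$, $r=1$ have total weight $d^2(12c^2+12cd+3d^2)$, and at $c=1/2$ both this and (1) equal $49/432$.

So far the weight of a triple point is tied to that of a double point. To separate them we cut the walks at their triple points, as is done for pairs in [7] and for noncrossing triples in [14]. If $G$ is the left side of (2) for $l=0$, then the left side for general $l$ is $G^{l+1}$. Thus

$$\sum_{n,r}Z_{n,r}t^nq^r=d+\sum_{l\ge0}d^{\,l+2}G^{l+1}=\frac d{1-dG}.$$

Solving for $G$, we have proved the following.

**Theorem 1.** *The numbers $N_{k,l}^{n,r}$ are given by* (1) *and* (2). ∎

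## 3. Meetings of prescribed lengths

Let $\mathbb K$ be a field of characteristic 0 that contains the weights and the indeterminate $q$. We assume that

$$W(X)=\sum_{j\ge1}w_jX^{j-1}=\frac{C(X)}{D(X)},\qquad\bar W(X)=\sum_{j\ge1}\bar w_jX^{j-1}=\frac{\bar C(X)}{\bar D(X)},$$

where $C,\bar C$ are polynomials of degree less than $p$, and $D,\bar D$ are polynomials of degree at most $p$ with constant term 1. In particular, any finite number of the weights may be independent indeterminates.

Three walkers start on the line $x+y=0$ and step simultaneously. The triple is *noncrossing* if their abscissas always satisfy $r_1\le r_2\le r_3$. Walkers 1 and 2 form the upper pair. We record the position after $n$ steps by the monomial

$$t^nq^{r_2}a^{r_2-r_1}b^{r_3-r_2}=t^nz_1^{r_1}z_2^{r_2}z_3^{r_3},\qquad(z_1,z_2,z_3)=(1/a,\ qa/b,\ b).$$

An unrestricted step multiplies this by $t\Lambda$, where $\Lambda=(1+z_1)(1+z_2)(1+z_3)$.

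If the starting points are not all equal, let $S$ be their monomial. If all three are the origin, we require that the first steps be not all alike, and we begin after them with $S=t(b+qa)$. In either case the walkers stop when they arrive at a triple point. Define four series in $\mathbb K[a,b][[t]]$:

- $P$ counts the triples that end at a triple point;
- $Q$ counts those that end with $r_1<r_2<r_3$;
- $U$ and $L$ count those that end at the first vertex of an upper or a lower meeting, respectively, this last meeting being left unweighted.

Nothing is lost by stopping, or by forbidding crossings. Indeed, take $S=t(b+qa)$. The noncrossing triples on a rectangle that have $l$ triple points besides the corners are counted by $(t+tq+P)^{l+1}$. An arbitrary ordered triple becomes noncrossing, with the same meetings, when its abscissas are sorted at each time. A triple counted by $P$ that has $\nu$ meetings comes from $3\cdot2^{\nu-1}$ ordered triples, since there are three choices at the origin and two at the end of every meeting but the last. So ordered triples are counted by doubling all weights and replacing $P$ by $\frac32P$.

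During a meeting, a step either keeps the meeting going or ends it. For $h\ge1$ these two kinds of step act by the linear operators

$$\begin{aligned}
\mathcal Tb^h&=t(1+z_1z_2)(1+z_3)\,b^h-tq\,\delta_{h,1},&\qquad\mathcal Eb^h&=tz_2(1+z_3)\,b^h+tq\,\delta_{h,1},\\
\bar{\mathcal T}a^h&=t(1+z_2z_3)(1+z_1)\,a^h-t\,\delta_{h,1},&\bar{\mathcal E}a^h&=tz_3(1+z_1)\,a^h+t\,\delta_{h,1}.
\end{aligned}$$

The first row is for upper meetings and the second for lower ones. The terms in $\delta_{h,1}$ express the fact that a meeting ends when the pair runs into the remaining walker.

A triple counted by $P+Q+U+L$ arises in exactly one of three ways. It may be initial. It may come from a triple counted by $Q$ by one unrestricted step. Or it may come from a triple counted by $U$ or $L$ by completing the meeting and taking the step that ends it. Hence

$$P+Q+U+L=S+t\Lambda Q+\mathcal EW(\mathcal T)U+\bar{\mathcal E}\,\bar W(\bar{\mathcal T})L.$$

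The operators are multiples of $t$, so $D(\mathcal T)$ and $\bar D(\bar{\mathcal T})$ are invertible. Define $v_h\in\mathbb K[[t]]$ by

$$v_0=P,\qquad D(\mathcal T)^{-1}U=\sum_{h\ge1}v_hb^h,\qquad\bar D(\bar{\mathcal T})^{-1}L=\sum_{h\ge1}v_{-h}a^h,$$

and define polynomials in $t,a,b$ by

$$R_0=1,\qquad R_h=\bigl(D(\mathcal T)-\mathcal EC(\mathcal T)\bigr)b^h,\qquad R_{-h}=\bigl(\bar D(\bar{\mathcal T})-\bar{\mathcal E}\bar C(\bar{\mathcal T})\bigr)a^h\qquad(h\ge1).$$

The equation becomes

$$(1-t\Lambda)Q+\sum_{h\in\mathbb Z}v_hR_h=S.\tag{7}$$

Each operator lowers exponents by at most 1, so the $\delta$ terms play no part in $R_{\pm h}$ when $h>p$. Put

$$f(x,y)=D(\sigma)-\frac{y\,C(\sigma)}{(1+x)(1+y)},\qquad\text{where }\sigma=\frac{1+xy}{(1+x)(1+y)},$$

and define $\bar f$ from $\bar C,\bar D$ in the same way. Then, whenever $t\Lambda=1$,

$$R_h=f(z_1,z_2)\,b^h,\qquad R_{-h}=\bar f(z_2,z_3)\,a^h\qquad(h>p).\tag{8}$$

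## 4. Solution by determinants

We make three substitutions in (7), following the kernel method of [4], and then factor a formal Laurent series as in Gessel [6]. Such factorizations are the formal counterpart of the boundary value method of [5]. For related work on walks in a quadrant with weighted boundaries, see [2].

We assume that

$$\bar D(1)\ne0,\qquad\text{and not every }w_j\text{ equals }1.\tag{9}$$

This does not restrict the enumeration. If $w_j$ and $\bar w_j$ are multiplied by $\epsilon^j$, with $\epsilon$ a new indeterminate, then (9) holds, and we can put $\epsilon=1$ in each coefficient of the answer. Let $\kappa\ge0$ be the least integer with $w_{\kappa+1}\ne1$.

Let $\xi$ be the power series in $t$ defined by

$$\xi=t(1+z)(1+\xi)(\xi+q/z),$$

and let $\eta=q/(z\xi)$. Both $\xi$ and $1/\eta$ are nonzero elements of $t\,\mathbb K(z)[[t]]$, and

$$z\xi\eta=q,\qquad t(1+z)(1+\xi)(1+\eta)=1.\tag{10}$$

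Set

$$\lambda=\frac{f(z,\eta)}{f(\eta,z)},\qquad\bar\lambda=\frac{\bar f(z,\xi)}{\bar f(\xi,z)},\qquad\phi=\lambda\bar\lambda\,\frac{f(\eta,\xi)}{\bar f(\eta,\xi)}.$$

We need the values of these series at $t=0$, which we mark with a subscript 0. Now $f$ and $\bar f$ are polynomials in $x/(1+x)$ and $y/(1+y)$. At $t=0$ the quantities $\xi/(1+\xi)$ and $\eta/(1+\eta)$ become 0 and 1. So $f(\eta,\xi)$ and $\bar f(\eta,\xi)$ become 1, and with $\zeta=z/(1+z)$ we have

$$\lambda_0=\frac{D(\zeta)-(1-\zeta)C(\zeta)}{D(\zeta)}=(1-\zeta)\sum_{j\ge1}(1-w_j)\zeta^{j-1},\qquad\bar\lambda_0=\frac{\bar D(1-\zeta)}{\bar D(1-\zeta)-\zeta\,\bar C(1-\zeta)}.$$

From here on every rational function of $z$ is expanded about $z=0$, so that we work in $\mathbb K((z))[[t]]$. By (9),

$$\bar\lambda_0=1+O(z),\qquad\phi_0=\lambda_0\bar\lambda_0=(1-w_{\kappa+1})z^\kappa+O(z^{\kappa+1}).\tag{11}$$

Write $[F]_-$ for the terms of $F$ with negative powers of $z$, and $[F]_+$ for the rest. Put

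$$H=\exp\bigl(-[\log(\phi/\phi_0)]_-\bigr).$$

For a series $R(a,b)$ in $\mathbb K[a,b][[t]]$, define

$$\Omega R=\frac H{\bar f(\eta,\xi)}\Bigl(R(1/z,\xi)-\lambda R(1/\eta,\xi)+\lambda\bar\lambda R(1/\eta,z)\Bigr).$$

Finally, let $i^*=i$ for $i\le0$ and $i^*=i+\kappa$ for $i>0$.

**Theorem 2.** *Assume* (9). *Let $M$ be the matrix with entries*

$$M_{ij}=[z^{i^*}]\,\Omega R_j\qquad(-p\le i,j\le p),$$

*and let $M^{(h)}$ be the same matrix with $S$ in place of $R_h$. Then $\det M$ has a nonzero constant term, and*

$$v_h=\frac{\det M^{(h)}}{\det M}\qquad(-p\le h\le p).$$

*In particular $P=\det M^{(0)}/\det M$. If $R=S-\sum_{|h|\le p}v_hR_h$, then the remaining $v_h$ are given by*

$$\sum_{h>p}v_hz^h=\frac{[\Omega R]_+}{H\phi},\qquad\sum_{h>p}v_{-h}z^{-h}=\frac{[\Omega R]_-}H,\tag{12}$$

*and $Q$ is then given by* (7).

**Proof.** Let $F(b)=\sum_{h>p}v_hb^h$ and $\bar F(a)=\sum_{h>p}v_{-h}a^h$. In (7), take $(z_1,z_2,z_3)$ to be $(z,\eta,\xi)$, $(\eta,z,\xi)$ and $(\eta,\xi,z)$ in turn. These choices are consistent with $z_1z_2z_3=q$ by (10). They are legitimate because in each of them $a=1/z_1$ and $b=z_3$ are nonzero power series in $t$. Each makes $t\Lambda=1$, so by (8),

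$$\begin{aligned}
f(z,\eta)F(\xi)+\bar f(\eta,\xi)\bar F(1/z)&=R(1/z,\xi),\\
f(\eta,z)F(\xi)+\bar f(z,\xi)\bar F(1/\eta)&=R(1/\eta,\xi),\\
f(\eta,\xi)F(z)+\bar f(\xi,z)\bar F(1/\eta)&=R(1/\eta,z).
\end{aligned}$$

Add these equations with the multipliers $1,-\lambda,\lambda\bar\lambda$. The terms in $F(\xi)$ and $\bar F(1/\eta)$ cancel. After multiplication by $H/\bar f(\eta,\xi)$ we are left with

$$H\phi\,F(z)+H\bar F(1/z)=\Omega R.\tag{13}$$

The series $H$ contains no positive power of $z$. The series $H\phi=\phi_0\exp\bigl([\log(\phi/\phi_0)]_+\bigr)$ contains no power below $z^\kappa$. So the first term of (13) has only exponents greater than $p+\kappa$, and the second has only exponents less than $-p$. This proves (12). It also shows that $[z^i]\Omega R=0$ for $-p\le i\le p+\kappa$. Since $\Omega$ is linear over $\mathbb K[[t]]$,

$$\sum_{j=-p}^pM_{ij}v_j=[z^{i^*}]\,\Omega S\qquad(-p\le i\le p).$$

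It remains to examine $M$ at $t=0$. There $H=1$ and $\xi=1/\eta=0$, while $R_h=b^h$ and $R_{-h}=a^h$ for $h\ge1$. So at $t=0$,

$$\Omega R_{-h}=z^{-h},\qquad\Omega R_0=1+\lambda_0(\bar\lambda_0-1),\qquad\Omega R_h=\phi_0z^h.$$

By (11), the lowest power of $z$ in $\Omega R_j$ at $t=0$ is exactly $z^{j^*}$. Thus $M$ is triangular with nonzero diagonal at $t=0$, and Cramer's rule completes the proof. ∎

## 5. Friendly walkers

We begin with the problem left open in [12]. Let each double point of the upper pair have weight $\alpha\ne1$, and each double point of the lower pair weight $\beta\ne1$. Then $C=\alpha$ and $D=1-\alpha X$, and likewise for the lower pair, so

$$f(x,y)=1-\alpha+\frac{\alpha x}{(1+x)(1+y)},\qquad\bar f(x,y)=1-\beta+\frac{\beta x}{(1+x)(1+y)}.$$

The $\delta$ terms cancel in $\mathcal T+\mathcal E$ and in $\bar{\mathcal T}+\bar{\mathcal E}$. Hence (8) holds for every $h\ge1$, and the proof of Theorem 2 goes through with $p=0$.

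**Corollary 1.** *With these weights, the noncrossing triples that start at the origin, finish together, and have $l$ triple points in between have the generating function*

$$t^{l+1}\left(1+q+\frac{[z^0]\,\Omega(b+qa)}{[z^0]\,\Omega1}\right)^{l+1}.$$

The quotient begins $(\alpha+\beta)qt+\cdots$, in agreement with the two such triples on the unit square that have $l=0$. The edge-disjoint walks of [12] are the case $C=\alpha$, $\bar C=\beta$, $D=\bar D=1$ of Theorem 2, in which the determinants are $3\times3$.

When the two pairs have equal weights we can say more. A series in $\mathbb K[[t]]$ is *D-finite* if it satisfies a nonzero linear differential equation with coefficients in $\mathbb K[t]$. Such series form a ring. The diagonal of an algebraic power series in two variables is D-finite [11].

**Theorem 3.** *Suppose that $\bar C=C$, $\bar D=D$, and* (9) *holds. Then $H$ is algebraic over $\mathbb K(t,z)$, and the determinants in Theorem 2 are D-finite. The series $P$, and the coefficient of each $a^ib^j$ in $Q$, are quotients of two D-finite series.*

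**Proof.** Here

$$\phi=\frac{f(z,\xi)f(z,\eta)}{f(\xi,z)f(\eta,z)}$$

is symmetric in $\xi$ and $\eta$. By (10) it is a quotient $F_1/F_2$ of polynomials in $t$ and $z$. Since $\phi_0$ is finite and nonzero, we may suppose that $t$ divides neither of them.

By the Weierstrass preparation theorem, $F_i$ is a unit of $\mathbb K[[t,z]]$ times a monic polynomial $z^{e_i}G_i\in\mathbb K[[t]][z]$ of degree $e_i$, with $G_i\equiv1\pmod t$. This polynomial divides $F_i$ in $\mathbb K[[t]][z]$, so its coefficients are algebraic over $\mathbb K(t)$. The units contribute no negative powers of $z$ to $\log(\phi/\phi_0)$, while $\log G_i$ has only negative powers. Therefore $H=G_2/G_1$, which is algebraic.

It follows that $\Omega R$ is algebraic for every polynomial $R$ in $t,a,b$. Moreover, for some $N$, its coefficient of $t^n$ has a pole of order at most $N(n+1)$ at $z=0$. Indeed $\xi$, $G_1$ and $G_2$ satisfy bounds of this kind, and such bounds survive sums, products, and reciprocals of series whose coefficient of $t^0$ is nonzero.

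Let $\psi(t)=[z^i]\Omega R$, and take $N>|i|$. Then $t^{N+i}z^N(\Omega R)(t^Nz^N,z)$ is an algebraic power series in $t$ and $z$ whose diagonal is $t^{N+i}\psi(t^N)$. So $\psi$ is D-finite, and hence so are the determinants.

Since $p$ may be increased at will, every $v_h$ lies in the field of quotients of D-finite series. Now multiply (7) by $ab$:

$$\bigl(ab-t(1+a)(1+b)(b+qa)\bigr)Q=ab\Bigl(S-\sum_hv_hR_h\Bigr).$$

The coefficient of any $a^ib^j$ on the right involves only finitely many $v_h$, so it lies in that field. The part of lowest degree in $a,b$ of the multiplier of $Q$ is $-t(b+qa)$. By induction on the degree, every coefficient of $Q$ lies in the same field. ∎

In the *$p$-friendly* model of [8], walkers may not cross, three may not share a vertex, and two may stay together for at most $p$ consecutive vertices. A *watermelon* is a triple that starts at adjacent points and finishes at adjacent points. So we take

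$$C=\bar C=1+X+\cdots+X^{p-1},\qquad D=\bar D=1,\qquad S=ab.$$

Then (9) holds and $\kappa=p$. Watermelons are counted by $[ab]Q$. The coefficient of $a^0b^1$ in $(1-t\Lambda)Q$ is $-t[ab]Q$. For $h\ge1$, the same coefficient is $\delta_{h,1}$ in $R_h$ and $-t\,[a]C(\bar{\mathcal T})a^h$ in $R_{-h}$. Equation (7) therefore gives the following.

**Corollary 2.** *For every $p\ge1$, the generating function of watermelons of three $p$-friendly walkers is*

$$\frac1{\det M}\left(\frac{\det M^{(1)}}t-\sum_{h=1}^p\det M^{(-h)}\cdot[a]\,C(\bar{\mathcal T})a^h\right),$$

*which is a quotient of two D-finite series.*

For $p=2$, the case raised in [10], this is $v_1/t-(1+t+tq)v_{-1}-tv_{-2}$, and the determinants are $5\times5$. The proofs use only that $q\ne0$, so we may put $q=1$ throughout in order to count by length alone.

## 6. Further remarks

For pairs, the generating function found in [7] is algebraic. For triples, the series (2) with $l=0$ is not even D-finite. We adapt an argument that Jensen [10] used for noncrossing triples. A differential equation for the series would specialize to one at $c=q=1$, after common factors $c-1$ and then $q-1$ are removed. At these values the series is $1-1/\Phi$, where

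$$\Phi(t)=\sum_{n\ge0}t^n\sum_r\binom nr^3.$$

Harris and Sibuya [9] proved that if $\Phi$ and $1/\Phi$ are both D-finite, then $\Phi'/\Phi$ is algebraic. Our $\Phi$ is D-finite, and by Stirling's formula its coefficients are asymptotic to a constant times $8^n/n$. Hence, as $t$ increases to $1/8$,

$$(1-8t)\frac{\Phi'(t)}{\Phi(t)}\sim\frac{-8}{\log(1-8t)}.$$

No algebraic function behaves in this way, so $1/\Phi$ is not D-finite.

Formula (6) holds for any number $m$ of walks, and cutting at the points common to all of them always frees the weight of those points. For $m=3$ this frees every weight. For $m\ge4$ the weights of double and triple points remain tied to each other, and we do not obtain their joint distribution.
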